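\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal bounds for general position representatives in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen, Mart\'inez-Sandoval and Montejano proved that finite sets $X_1,\dots,X_m\subset\mb{R}^d$ have representatives in general position if any $k$ of them together contain $f(k)$ points in general position, for a suitable $f(k)=O(k^d)$. They left open whether this order is optimal. We show that it is not: for every $d\geq 2$ one can take $f(k)=O(k^d/\log k)$. This holds in all matroids of rank $d+1$, and there it is best possible, even for orientable matroids. We also show that the greedy bound $d\binom{k-1}{d}+1$ suffices and that none of its values can be lowered, and that in $\mb{R}^d$ no exponent below $(d+1)/4$ is possible.
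\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A subset of $\mb{R}^d$ is in {\em general position} if any $d+1$ or fewer of its points are affinely independent. We write $\varphi(X)$ for the largest size of such a subset of a finite set $X$. Given a family $F=\{X_1,\dots,X_m\}$ of finite sets, with repetitions allowed, a {\em system of general position representatives} is a choice of distinct points $x_i\in X_i$ which form a set in general position. These definitions make sense in any matroid of rank at most $d+1$. (Our matroids are finite and have no loops.)

Call a function $f$ {\em admissible} for $\mb{R}^d$, or for a class of matroids, if every family which satisfies
\begin{equation}\label{hall}
\varphi\Big(\bigcup_{i\in I}X_i\Big)\geq f(|I|)\quad\mbox{for every non-empty } I\subset\{1,\dots,m\}
\end{equation}
has a system of general position representatives. In this language, Hall's marriage theorem \cite{hall} says that $f(k)=k$ is admissible for $\mb{R}^1$.

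Using the topological method of Aharoni and Haxell \cite{ah}, Holmsen, Mart\'inez-Sandoval and Montejano \cite{hmm} found an admissible function for every $d$. It equals $k$ for $k\leq d+1$, and $d\binom{2k-2}{d}+1$ for larger $k$. Lew \cite{lew1} replaced the latter expression by
\[d\sum_{r=1}^d r\binom{k-1}{r}+1,\]
which to our knowledge is the best previous bound. Both results hold for matroids, and both are of order $k^d$. The problem of whether this order can be improved, for fixed $d$, was raised in \cite{hmm}.

\subsection{Our results}
Our main result improves the order of growth.

\begin{theorem}\label{main}
For every $d\geq2$ there is a constant $C$ such that
\[f(k)=\frac{Ck^d}{\log(k+1)}\]
is admissible for the matroids of rank at most $d+1$, and in particular for $\mb{R}^d$.
\end{theorem}

For matroids nothing more can be gained, and orientability does not help.

\begin{theorem}\label{optimal}
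For every $d\geq 2$ there is a constant $c>0$ such that every function $f$ which is admissible for the orientable matroids of rank $d+1$ satisfies $f(k)\geq ck^d/\log k$ for infinitely many $k$.
\end{theorem}

The constant in Theorem \ref{main} is large, so it is natural to ask for an exact condition as well. As in \cite{hmm}, let
\[A_d(k)\coloneqq\begin{cases}k&\mbox{if }k\leq d+1,\\ d\binom{k-1}{d}+1&\mbox{if }k>d+1.\end{cases}\]
This is the size a set in general position must have before one of its points is sure to extend $k-1$ given points in general position. We show that this bound for a single greedy step already gives a Hall-type theorem. It improves Lew's bound by a factor of about $d$.

\begin{theorem}\label{exact}
For every $d\geq1$ the function $A_d$ is admissible for the matroids of rank at most $d+1$. No other integer-valued function $f\leq A_d$ is admissible, even for $\mb{R}^d$.
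\end{theorem}

Theorems \ref{main} and \ref{exact} are compatible because the values of an admissible function can be traded against each other. Asking for more from small subfamilies allows one to ask for less from large ones.

We do not determine the optimal order for $\mb{R}^d$ itself, but we show that the optimal exponent grows linearly with $d$.

\begin{theorem}\label{real}
If $d\geq4$ and $f$ is admissible for $\mb{R}^d$, then
\[\limsup_{k\to\infty}\frac{\log f(k)}{\log k}\geq\frac{d+1}{4}.\]
\end{theorem}

For $d\leq 3$ this inequality is trivial, as one sees by taking $k$ copies of a set of $k-1$ points.

\subsection{Outline of paper}
Theorem \ref{exact} has the shortest proof, and we give it first, in Section \ref{sec:exact}. It uses harmonic chains with vertex weights, in the tradition of Aharoni, Berger and Meshulam \cite{abm} and Lew \cite{lew1,lew2}. The gain comes from treating all the dependencies in a hyperplane at once.

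The connectivity bound obtained there is sharp, so Theorem \ref{main} needs a different method. It is proved in Section \ref{sec:main}, apart from a sparsification statement which is deferred to Section \ref{sec:sparse}. That hypergraphs without short cycles allow a logarithmic gain goes back to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{akpss}, and Duke, Lefmann and R\"odl \cite{dlr} used sampling to remove such cycles. Our selection process is a variant of the weighted processes of Johansson \cite{jo} and of Martinsson and Steiner \cite{ms}; see \cite{bfssz,dlmvy,yz} for versions for degenerate graphs and hypergraphs. Pham, Le Quang-Ham and Xue \cite{plx} recently combined sampling with such a process to find a large general position subset of a single planar set. The additional difficulty here is that every $X_i$ must be represented, although \eqref{hall} allows some of these sets to have bounded size.

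Theorems \ref{optimal} and \ref{real} are proved in Section \ref{sec:lower}, and Section \ref{sec:remarks} discusses what remains open.

When proving that a function is admissible we assume that the $X_i$ are pairwise disjoint, and we call them {\em classes}. This is achieved by replacing shared points with parallel copies. We will often use that a set in general position has at most $d$ points in any flat of rank at most $d$.

\section{Proof of Theorem \ref{exact}}\label{sec:exact}

\subsection{The upper bound}
Let $X$ be the ground set of a matroid of rank at most $d+1$. The subsets of $X$ in general position form a simplicial complex $G(X)$, the {\em general position complex} of \cite{hmm}.

\begin{prop}\label{homology}
If $j\geq0$ and $\varphi(X)\geq A_d(j+1)$, then $\tilde H_{j-1}(G(X);\mb{R})=0$.
\end{prop}

\begin{proof}
If $j\leq d$, the $j$-skeleton of $G(X)$ is the independence complex of a matroid of rank $j+1$, and is therefore $(j-1)$-connected \cite{bj}. So let $j>d$, and suppose that the homology group is non-zero.

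Take any weights $w\colon X\to(0,\infty)$, and write $w(S)$ for the total weight of $S$. The exterior algebra of $\mb{R}^X$ has the standard orthonormal basis $\{v_\tau\}_{\tau\subset X}$. Put $u=\sum_x\sqrt{w(x)}\,v_x$, and let $\partial$ be the adjoint of the map $\psi\mapsto u\wedge\psi$. Since $\partial(u\wedge\psi)+u\wedge\partial\psi=\|u\|^2\psi$, we have
\begin{equation}\label{wedge}
\|u\wedge\psi\|^2+\|\partial\psi\|^2=\|u\|^2\|\psi\|^2 .
\end{equation}
Let $C_i$ be the span of the $v_\tau$ with $\tau\in G(X)$ and $|\tau|=i$. Up to a rescaling of the basis, $(C_\bullet,\partial)$ is the augmented chain complex of $G(X)$. Hence there is a non-zero $\psi\in C_j$ which satisfies $\partial\psi=0$ and is orthogonal to $\partial C_{j+1}$. The second property says that $u\wedge\psi$ is supported on non-faces of $G(X)$.

For a flat $H$ of rank $d$, let $u_H$ be the restriction of $u$ to $H$, and let $\psi_H$ be the restriction of $\psi$ to the faces with exactly $d$ points in $H$. Suppose that $v_\rho$ occurs in $u\wedge\psi$. Then $\rho=\tau\cup\{x\}$, where $\tau$ is a face and $\rho$ is not. So $x$ lies in a flat $H$ spanned by $d$ points of $\tau$, and $|\rho\cap H|=d+1$. Every face of the form $\rho-\{x'\}$ has $x'\in H$, and has exactly $d$ points in $H$. Therefore $v_\rho$ has the same coefficient in $u\wedge\psi$ as in $u_H\wedge\psi_H$. Applying \eqref{wedge} to $u$ and to each $u_H$, we get
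\[w(X)\|\psi\|^2=\|u\wedge\psi\|^2\leq\sum_H\|u_H\wedge\psi_H\|^2\leq\sum_Hw(H)\|\psi_H\|^2 .\]
A face of size $j$ spans $\binom jd$ flats of rank $d$, so $\sum_H\|\psi_H\|^2=\binom jd\|\psi\|^2$. It follows that
\[w(X)\leq\binom jd\max_Hw(H).\]
Letting $w$ tend to the indicator function of a largest set in general position gives $\varphi(X)\leq d\binom jd$, contrary to the hypothesis.
\end{proof}

We combine this with the homological form of the Aharoni--Haxell method \cite[Proposition 3.1]{km}.

\begin{prop}[Kalai and Meshulam]\label{colorful}
Let $V_1,\dots,V_m$ partition the vertices of a simplicial complex $\Delta$. Suppose that for each non-empty $I\subset\{1,\dots,m\}$ the subcomplex induced on $\bigcup_{i\in I}V_i$ has zero reduced rational homology in all degrees up to $|I|-2$. Then some face of $\Delta$ has exactly one vertex in each $V_i$.
\end{prop}

The function $A_d$ is increasing. So if \eqref{hall} holds with $f=A_d$, then Proposition \ref{homology} verifies this hypothesis for $G(X_1\cup\dots\cup X_m)$. Thus $A_d$ is admissible.

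\subsection{Sharpness}
Fix $m$, and let $x_1,\dots,x_m\in\mb{R}^d$ be in general position. For $i\leq d+1$ put $T_i=\{x_1,\dots,x_{i-1}\}$. For $i>d+1$ let $T_i$ consist of $d$ generic points on each of the $\binom{i-1}{d}$ hyperplanes spanned by $x_1,\dots,x_{i-1}$. In both cases $T_i\cup\{x_i\}$ is a set of $A_d(i)$ points in general position.

Let $X_i=T_i\cup\{x_i\}$ for $i<m$, and let $X_m=T_m$. By induction, the representative of $X_i$ must be $x_i$ for every $i<m$, and then no point of $X_m$ can be used. On the other hand, $\varphi(\bigcup_{i\in I}X_i)\geq|X_{\max I}|$. This is at least $A_d(|I|)$ when $|I|<m$, and it equals $A_d(m)-1$ when $|I|=m$. So no integer-valued $f\leq A_d$ with $f(m)<A_d(m)$ is admissible. This completes the proof of Theorem \ref{exact}. \qed

\begin{remark}\label{sphere}
Proposition \ref{homology} is also sharp. For $j\geq 1$, let the multiset $X$ consist of $T_{j+1}$ and two copies of each of $x_1,\dots,x_j$. Then $\varphi(X)\geq A_d(j+1)-1$. The doubled points span a $(j-1)$-dimensional octahedral sphere whose facets are maximal in $G(X)$, so $\tilde H_{j-1}(G(X);\mb{R})\neq0$.
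\end{remark}

\section{A better order of growth by probabilistic methods}\label{sec:main}

Fix $d\geq2$, and let $X$ be the union of the classes. An {\em edge} is a circuit of the matroid which has at most $d+1$ points, all in different classes. We must choose one point from each class so that no edge is chosen entirely.

\subsection{Weights}
It will be convenient to label the classes $X_{K+1},\dots,X_{K+m}$, for a large constant $K$. The {\em index} $i(x)$ of a point is the label of its class, and the {\em top} of an edge is its point of largest index. For a function $w$ on $X$ we write
\[w(S)\coloneqq\sum_{x\in S}w(x),\qquad w^S\coloneqq\prod_{x\in S}w(x).\]
The hypothesis \eqref{hall} is used only in the next lemma.

\begin{lemma}\label{weights}
For every $0<\eps<1$ and every integer $K\geq4$ there is a constant $C$ with the following property. If \eqref{hall} holds with $f(k)=Ck^d/\log(k+1)$, then there are a labelling $X_{K+1},\dots,X_{K+m}$ of the classes and weights $w\colon X\to[0,1]$, with $w(X_k)=1$ for all $k$, such that:
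\begin{enumerate}[\upshape(W1)]
\item For every real $t\geq4$ and every flat $H$ of rank at most $d$, the points of $H$ of index at least $t$ have total weight at most $t^{1-d}\log t$.
\item For every $k$, the sum of $w^e$ over the edges $e$ of size $d+1$ with top in $X_k$ is at most $\eps\log k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=2^{d+3}d/\eps$, and choose $C$ so that $f(j-K)\geq bj^d/\log j$ for all $j>K$. Start with $w=0$, and perform the following step for $j=K+m,\dots,K+1$, in this order. There are $j-K$ classes without a provisional label, and their union contains a set $S_j$ in general position with $|S_j|\geq bj^d/\log j$. Raise the weights of all points of $S_j$ by the largest common amount $\theta_j\geq0$ which keeps the weight of every class at most $1$. One of these $j-K$ classes now has weight $1$, and it receives the provisional label $j$.

The steps $j<2t$ add weight to fewer than $2t$ classes, so $\sum_{j<2t}\theta_j|S_j|\leq2t$. For real $t\geq2$ this gives $\sum_{t\leq j<2t}\theta_j\leq(2/b)t^{1-d}\log t$. Summing over $t,2t,4t,\dots$, we obtain $\sum_{j\geq t}\theta_j\leq(8/b)t^{1-d}\log t$. A class gains no weight after it has been labelled, and $|S_j\cap H|\leq d$. Hence, for $t\geq4$, the part of $H$ in the classes of provisional label at least $t/2$ has weight at most
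\begin{equation}\label{prov}
d\sum_{j\geq t/2}\theta_j\leq\frac\eps2\,t^{1-d}\log t .
\end{equation}

Next we assign the final labels $k=K+m,\dots,K+1$, again in decreasing order. When $k$ is to be assigned, $n=k-K$ classes remain. The {\em candidates} are the $\lceil n/2\rceil$ remaining classes with the largest provisional labels, and these labels are at least $k/2$. For each candidate, sum $w^e$ over the edges of size $d+1$ which meet it and lie in the remaining classes. Each point of such an edge lies in the flat spanned by the other $d$ points. So by \eqref{prov} these sums add up to at most $n^d\cdot\frac\eps2k^{1-d}\log k$. Thus some candidate has sum at most $\eps\log k$, and we label it $k$. This ensures (W2). A class of final label at least $t$ has provisional label at least $t/2$, so (W1) follows from \eqref{prov}.
\end{proof}

\subsection{Sparse sets}
Put
\[\eta\coloneqq\frac1{4d},\qquad\delta\coloneqq\frac{\eta^2}{8d+8},\qquad\lambda\coloneqq4^{-d-2}\delta,\qquad\eps\coloneqq2^{-d-5}\lambda,\qquad n_k\coloneqq\lceil k^\delta\rceil.\]
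Let $K$ be sufficiently large in terms of $d$, and fix $C$, a labelling and weights as in Lemma \ref{weights}.

Let $R\subset X$. A point $z\neq y$ is a {\em lower neighbor} of $y\in R$ if it belongs to an edge $e\subset R$ with top $y$. Let $N(y)$ be the set of indices of $y$ and of its lower neighbors. We call $R$ {\em sparse} if the following hold for every $k$ and every $y\in R\cap X_k$.
\begin{enumerate}[(S1)]
\item Every edge in $R$ with top $y$ has $d+1$ points, all of index at least $k^\eta$.
\item The sum of $\prod_{z\in e-\{y\}}1/n_{i(z)}$ over the edges $e\subset R$ with top $y$ is at most $\lambda\log k$.
\item Two distinct edges in $R$ with tops in $X_k$ meet no common class other than $X_k$.
\item If $z$ and $z'$ are distinct lower neighbors of $y$, then $N(z)\cap N(z')=\emptyset$.
\end{enumerate}

\begin{prop}\label{sparse}
There is a sparse set $R$ with $|R\cap X_k|=n_k$ for every $k$.
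\end{prop}

We prove this in the next section, and first show how it yields the theorem.

\subsection{Choosing the representatives}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R$ from Proposition \ref{sparse} and put $Y_k=R\cap X_k$. Only edges contained in $R$ are considered in this proof. Each $y\in Y_k$ carries a {\em mass} $p(y)$, initially $1/n_k$, and a {\em load} $\Lambda(y)$, initially $0$. For $t=K+1,\dots,K+m$, step $t$ is as follows.
\begin{itemize}
\item Halt if $p(Y_t)<1/4$, or if some point $y$ has $\Lambda(y)>\frac\delta4\log i(y)$.
\item Otherwise choose $x_t\in Y_t$ at random, with probabilities proportional to $p$.
\item Consider each edge whose second highest point $z$ is in $Y_t$ and whose $d-1$ lowest points have all been chosen. Let $y$ be its top, and put $q=p(z)/p(Y_t)$. Add $q$ to $\Lambda(y)$. Replace $p(y)$ by $0$ if $x_t=z$, and by $p(y)/(1-q)$ otherwise.
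\end{itemize}
All quantities are frozen if the process halts. A point which would complete an edge has mass $0$, so it is never chosen. It therefore suffices to show that the process halts with probability less than $1$.

By (S3), each step updates at most one point of $Y_k$, and does so at most once. We claim that, throughout the process,
\begin{equation}\label{small}
q\leq\tfrac12\qquad\mbox{and}\qquad p(y)\leq3k^{-\delta/2}\quad\mbox{for }y\in Y_k .
\end{equation}
Indeed, if all previous values of $q$ were at most $1/2$, then $\Lambda(y)\leq\frac\delta4\log k+\frac12$, so $p(y)\leq \exp(2\Lambda(y))/n_k\leq3k^{-\delta/2}$. In the current step we then have $q\leq12t^{-\delta/2}\leq1/2$. Note also that each $p(y)$ is a martingale, and that it is constant from step $i(y)$ on.

\medskip

{\em Small mass.} Fix $k$ and put $\beta=k^{\delta/2}/6$. The product
\[\Psi=\prod_{y\in Y_k}\big(1-\beta p(y)\big)\]
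is a positive martingale, since each step can change at most one factor. Initially $\Psi\leq \exp(-\beta)$. By \eqref{small} we have $\beta p(y)\leq1/2$, and so $\Psi\geq\exp(-2\beta p(Y_k))$. By Markov's inequality, the process ends with $p(Y_k)<1/4$ with probability at most $\exp(-\beta/2)$.

\medskip

{\em Large load.} Fix $y\in Y_k$. For a point $z$, let $\tilde p(z)=p(z)$ until the representative of its class is chosen. From then on let $\tilde p(z)=1/4$ if $z$ was chosen, and $\tilde p(z)=0$ if not. This is a supermartingale, because $z$ is chosen with probability at most $4p(z)$. For an edge $e$ with top $y$ and second highest point $z_e$, put
\[T_e=p(z_e)\prod_{z\in e-\{y,z_e\}}\tilde p(z),\qquad\mbox{and let}\qquad\Phi=\prod_e\Big(1+\frac{3T_e}\lambda\Big),\]
the product being over all edges with top $y$.

By (S3), each lower neighbor $z$ of $y$ occurs just once in this expression. The quantities $p(z)$ and $\tilde p(z)$ can change only in the steps $t\in N(z)$. So by (S4) each step concerns at most one variable, and $\Phi$ is an affine non-decreasing function of that variable. Hence $\Phi$ is a supermartingale. By (S2), initially $\Phi\leq k^3$.

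If $e$ contributes $q$ to $\Lambda(y)$, then from that moment on $T_e=4^{1-d}p(z_e)\geq4^{-d}q$. Thus $\Lambda(y)>\frac\delta4\log k$ implies $\sum_eT_e>4\lambda\log k$. By (S1) and \eqref{small} we have $T_e\leq3k^{-\eta\delta/2}\leq\lambda/3$. Since $1+a\geq \exp(a/2)$ for $0\leq a\leq1$, it follows that $\Phi\geq k^6$. So the process ends with $\Lambda(y)>\frac\delta4\log k$ with probability at most $k^{-3}$.

\medskip

Altogether, the probability of halting is at most
\[\sum_{k>K}\Big(\exp(-k^{\delta/2}/12)+n_kk^{-3}\Big),\]
which is less than $1$ for large $K$.
\end{proof}

\section{Proof of Proposition \ref{sparse}}\label{sec:sparse}

We build $R$ at random, one point at a time, and show that at least half of the weight of the current class always remains available. Throughout this section $k>K$, and implicit constants depend only on $d$.

\subsection{Obstructions}
Call an edge {\em $k$-full} if it has $d+1$ points, all with indices in $[k^{\eta^2},k]$. An {\em obstruction} at $y\in X_k$ is a sequence $(e_1,\dots,e_\ell)$ of $k$-full edges, not necessarily distinct, with $2\leq\ell\leq4$ and $y\in e_1$, such that:
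\begin{itemize}
\item every $e_i$ contains $y$, or meets a class other than $X_k$ which is met by an earlier edge;
\item $e_\ell$ meets at least two classes met by earlier edges, and is not contained in the union of the earlier edges.
\end{itemize}

\begin{lemma}\label{obstruction}
Let $R$ be a sparse set of points of index at most $k$, and let $y\in X_k-R$. If $R\cup\{y\}$ satisfies {\upshape(S1)} but violates {\upshape(S3)} or {\upshape(S4)}, then it contains an obstruction at $y$.
\end{lemma}

\begin{proof}
All new edges have top $y$, and the edges in the sequences below are $k$-full by (S1). If (S3) fails for $e$ and $e'$, then we may assume $y\in e$, and $(e,e')$ is an obstruction. So suppose that (S3) holds. Then (S4) fails at $y$, and the lower neighbors of $y$ lie in distinct classes.

Suppose first that $y$ has distinct lower neighbors $z,z'$ such that some edge $g$ with top $z$ meets the class of $z'$. Let $e\ni z$ and $e'\ni z'$ be edges with top $y$. If $g\not\subset e\cup e'$, then $(e,e',g)$ is an obstruction. Otherwise, since $|g|\geq3$, two points of $g$ lie in the same $e''\in\{e,e'\}$. As $y\notin g$ we have $g\neq e''$, and $(e'',g)$ is an obstruction.

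If there is no such pair, then the failure of (S4) gives distinct lower neighbors $z,z'$ of $y$, and edges $g,g'$ with tops $z,z'$, which meet a common class below their tops. With $e$ and $e'$ as before, $e\cup e'$ meets $g$ only in $z$, and meets $g'$ only in $z'$. So $(e,e',g,g')$ is an obstruction unless $g-\{z\}$ and $g'-\{z'\}$ are the same set $B$.

This last case cannot occur. Say $i(z)>i(z')$, and take $b\in B$. The set $(B-\{b\})\cup\{z,z'\}$ consists of $d+1$ points of $R$, from distinct classes, in the flat spanned by $B$. It therefore contains an edge, and by (S1) it is an edge. This edge has top $z$, differs from $g$, and shares the non-empty set $B-\{b\}$ with $g$. This contradicts (S3).
\end{proof}

\subsection{Weighted counts of edges}

\begin{lemma}\label{counts}
\begin{enumerate}[\upshape(a)]
\item For any set $A$, the sum of $w^{e-A}$ over the edges $e\supset A$ with top in $X_k-A$ and $|e-A|\leq d$ is $O(k^{-2\eta}\log k)$.
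\item Let $Q$ be a set of at most $4d+4$ points, and call a class {\em marked} if it is $X_k$ or meets $Q$. The sum of $w^{e-Q}$ over the $k$-full edges which meet a marked class is $O(\log^2k)$. The sum over the $k$-full edges $e\not\subset Q$ which meet two marked classes is $O(k^{-\eta^2}\log k)$.
\item For any set $A$, the sum of $w^{U-A}$ over all $y\in X_k$ and all obstructions at $y$ whose union $U$ satisfies $A\subset U-\{y\}$ is $O(k^{-\eta^2}\log^7k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set $A'$, an integer $1\leq u\leq d$ and a real $4\leq s\leq k$. Consider the sets $B$ of size $u$, disjoint from $A'$, such that $A'\cup B$ is an edge and the largest index in $B$ lies in $[s,k]$. The highest point of $B$ lies in the flat spanned by the rest of the edge. So by (W1), the sets whose largest index lies in $[t,2t)$ contribute at most $(2t)^{u-1}t^{1-d}\log t$ to $\sum_Bw^B$. Summing over $t=s,2s,4s,\dots$ up to $k$ gives
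\begin{equation}\label{basic}
\sum_Bw^B=\begin{cases}O(\log^2k)&\mbox{if }u=d,\\ O(s^{-1}\log k)&\mbox{if }u\leq d-1.\end{cases}
\end{equation}

Part (a). Write $e-A=B\cup\{y\}$, where $y$ is the top and $|B|\leq d-1$, and put $s=k^{2\eta}$. For the edges in which $B$ has a point of index at least $s$, fix $y$, apply \eqref{basic}, and then sum over $y$ using $w(X_k)=1$. For the other edges, fix $B$ and sum over $y$ first. By (W1) they contribute $O(s^{d-1}k^{1-d}\log k)=O(k^{-1/2}\log k)$.

Part (b). The edges contained in $Q$ contribute $O(1)$ to the first sum. For any other edge $e$, let $B$ be its set of points in unmarked classes. If there are none, let $B$ consist of one point of $e-Q$. The set $A'=e-B$ has at most one point in each of the $O(1)$ marked classes and no other points, so the sum of $w^{A'-Q}$ over all possible $A'$ is $O(1)$. We have $|B|\leq d$ in the first sum. In the second we have $|B|\leq d-1$, since $d\geq2$. Now apply \eqref{basic} with $s=k^{\eta^2}$.

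Part (c). We sum over the edges of the obstruction one at a time, applying (b) with $Q$ equal to the union of $A$ and the edges already fixed. There are $O(1)$ orders in which to do this. So it suffices to show that each obstruction has an order in which every edge meets a marked class, and some edge $e\not\subset Q$ meets two. If $A=\emptyset$, the given order works.

Let $A\neq\emptyset$. Call two edges adjacent if both contain $y$, or if they meet a common class other than $X_k$. The obstruction is connected under this relation. So it has an order which starts with an edge meeting $A$, and in which every later edge is adjacent to an earlier one. Then every edge meets a marked class. Let $e$ be the first edge containing $y$. It meets $X_k$, and $e\not\subset Q$ because $y\notin Q$. Moreover, $e$ either contains a point of $A$, or is adjacent to an earlier edge which avoids $y$. In both cases it meets a second marked class.
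\end{proof}

\subsection{A tail bound}
The next lemma is the standard moment argument for upper tails, as in \cite{jor}. We include the proof because our points will not be chosen independently.

\begin{lemma}\label{moments}
Let $R\subset X$ be a random set and $\pi\colon X\to[0,\infty)$ a function with $\Pr(S\subset R)\leq\pi^S$ for all $S$. Let $Z=\sum_{S\subset R}a_S$, where $a_S\geq0$, and $a_S=0$ for $|S|>r$. Put $\mu_A=\sum_{S\supset A}a_S\pi^{S-A}$, and suppose that $\mu_A\leq\theta$ for all non-empty $A$. Then for every positive integer $n$,
\[\Pr\big(Z>2(\mu_\emptyset+(nr)^r\theta)\big)\leq2^{-n}.\]
\end{lemma}

\begin{proof}
We have $\mb{E}Z^n\leq\sum a_{S_1}\cdots a_{S_n}\pi^{S_1\cup\dots\cup S_n}$. If $S_1,\dots,S_{i-1}$ are fixed and have union $V$, then
\[\sum_{S}a_S\pi^{S-V}\leq\sum_{A\subset V,\ |A|\leq r}\mu_A\leq\mu_\emptyset+(nr)^r\theta.\]
Hence $\mb{E}Z^n\leq(\mu_\emptyset+(nr)^r\theta)^n$, and Markov's inequality applies.
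\end{proof}

\subsection{The sampling}

\begin{proof}[Proof of Proposition \ref{sparse}]
Start with $R=\emptyset$. For $k=K+1,\dots,K+m$, repeat the following $n_k$ times. Call $y\in X_k$ {\em available} if $y\notin R$ and $R\cup\{y\}$ is sparse. If the available points have total weight less than $1/2$, stop. Otherwise add one of them to $R$, with probabilities proportional to $w$.

Let $R$ be the final set, whether or not the procedure stopped early. Conditionally on the past, each draw produces a given point $x$ with probability at most $2w(x)$. Summing over the draws in which the points of $S$ could appear, we get
\[\Pr(S\subset R)\leq\pi^S,\qquad\mbox{where }\pi(x)=2n_{i(x)}w(x).\]
Fix $k$. We apply Lemma \ref{moments}, with $r=4d+4$ and $n=\lceil3\log_2k\rceil$, to three random variables. In each case the stated bound fails with probability at most $k^{-3}$.

\medskip

(i) Let $Z_1$ be the sum of $w(y)$ over the edges $e$ with top $y\in X_k$ and $e-\{y\}\subset R$ which have at most $d$ points, or have a point of index less than $k^\eta$. For $A\neq\emptyset$, Lemma \ref{counts}(a) gives $\mu_A=O(n_k^dk^{-2\eta}\log k)$. It gives the same bound for the contribution to $\mu_\emptyset$ of the edges with at most $d$ points. For the other edges we first fix a point of index less than $k^\eta$. Such points have total weight at most $k^\eta$, so $\mu_\emptyset=O(n_k^dk^{-\eta}\log k)$. Since $d\delta<\eta$, we obtain $Z_1\leq1/8$.

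\medskip

(ii) Let $Z_2$ be the sum of $w(y)\prod_{z\in e-\{y\}}1/n_{i(z)}$ over the edges $e$ of size $d+1$ with top $y\in X_k$ and $e-\{y\}\subset R$. By (W2) we have $\mu_\emptyset\leq2^d\eps\log k$. By Lemma \ref{counts}(a) we have $\mu_A=O(k^{-2\eta}\log k)$ for $A\neq\emptyset$. We obtain $Z_2\leq2^{d+2}\eps\log k=\frac18\lambda\log k$.

\medskip

(iii) Let $Z_3$ be the sum of $w(y)$ over all $y\in X_k$ and all obstructions at $y$ contained in $R\cup\{y\}$. By Lemma \ref{counts}(c), every $A$ satisfies
\[\mu_A=O(n_k^{4d+4}k^{-\eta^2}\log^7k)=O(k^{-\eta^2/2}\log^7k).\]
We obtain $Z_3\leq1/8$.

\medskip

Suppose that the procedure stops at the class $X_k$ although these three bounds hold. By (W1), the points of $R\cap X_k$ have weight at most $n_kk^{1-d}\log k\leq1/8$. The points whose addition violates (S1) have weight at most $Z_1$. Among the rest, those violating (S2) have weight at most $Z_2/(\lambda\log k)$. By Lemma \ref{obstruction}, those violating (S3) or (S4) have weight at most $Z_3$. So the available points have weight at least $1/2$, a contradiction. Thus the procedure stops early with probability at most $\sum_{k>K}3k^{-3}<1$.
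\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Orientable matroids}
The first moment computation below is of the kind used for random partial Steiner systems \cite{rs}. The orientation comes from a monotone sign function, as for signotopes \cite{fw}.

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $g$ be large, and let $L=\lfloor c_0g^{d-1}/\log g\rfloor$ for a small constant $c_0=c_0(d)>0$. Put $J=\{\pm1,\dots,\pm g\}$, and order $E=J\times\{1,\dots,L\}$ lexicographically. Our family consists of the $2g$ sets $X_a=\{a\}\times\{1,\dots,L\}$.

For each multiset $T$ of $d+1$ elements of $J$ with sum zero, choose $c_T\in\{1,\dots,(d+1)L\}$ uniformly and independently. Let $S\subset E$ be a set of $d+1$ points $(a_i,u_i)$, and let $T$ be the multiset of the $a_i$. Define
\[\sigma(S)\coloneqq\begin{cases}\operatorname{sign}\big(\sum a_i\big)&\mbox{if }\sum a_i\neq0,\\ \operatorname{sign}\big(\sum u_i-c_T\big)&\mbox{if }\sum a_i=0.\end{cases}\]
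If $S'$ arises from $S$ by replacing one point with a larger one, then either $\sum a_i$ increases, or $T$ is unchanged and $\sum u_i$ increases. In both cases
\begin{equation}\label{monotone}
\sigma(S)\leq\sigma(S'),\mbox{ and these values are not both zero.}
\end{equation}
In particular, no two zeros of $\sigma$ share $d$ points. So the sets with $\sigma\neq0$ are the bases of a sparse paving matroid of rank $d+1$.

To orient it, let $\chi$ be the alternating map which agrees with $\sigma$ on increasing tuples. An alternating sign map whose support is the set of bases of a matroid is a chirotope if it satisfies the three-term Grassmann--Pl\"ucker relations \cite[Theorem 3.6.2]{om}. Fix a set $B$ of $d-1$ points and four further points $y_1<y_2<y_3<y_4$, and put $\sigma_{ij}=\sigma(B\cup\{y_i,y_j\})$. Up to a common sign, the three terms of the relation are
\[\sigma_{12}\sigma_{34},\qquad-\sigma_{13}\sigma_{24},\qquad\sigma_{14}\sigma_{23},\]
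and it suffices to show that both $1$ and $-1$ occur among them. By \eqref{monotone},
\[\sigma_{12}\leq\sigma_{13}\leq\sigma_{14},\sigma_{23}\leq\sigma_{24}\leq\sigma_{34},\]
with no two consecutive zeros. If $\sigma_{13}=1$ or $\sigma_{24}=-1$, the second term is $-1$ and the third is $1$. Otherwise $\sigma_{13}\leq0\leq\sigma_{24}$, and the first term is $-1$. If neither $\sigma_{13}$ nor $\sigma_{24}$ vanishes, the second term is $1$. If one of them vanishes, then $\sigma_{14}=\sigma_{23}\neq0$ and the third term is $1$. So the matroid is orientable.

The points with $a>0$ are in general position, and so are the points with $a<0$. Hence any $k$ of the sets $X_a$ together contain at least $kL/2$ points in general position.

At least $\binom{\lfloor g/d\rfloor}{d}$ subsets of $J$ have size $d+1$ and sum zero: take $d$ positive elements not exceeding $g/d$, and the negative of their sum. For a fixed choice of representatives, each such subset gives a dependent set with probability $1/((d+1)L)$, independently of the others. So the expected number of systems of general position representatives is at most
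\[L^{2g}\exp\left(-\frac{1}{(d+1)L}\binom{\lfloor g/d\rfloor}{d}\right),\]
which is less than $1$ if $c_0$ is small.

Consequently, for every large $g$, an admissible $f$ has $f(k)>kL/2$ for some $k\leq2g$. These values of $k$ tend to infinity with $g$, and they satisfy $kL/2\geq ck^d/\log k$ for a constant $c=c(d)>0$.
\end{proof}

\subsection{Euclidean space}
In $\mb{R}^d$ we use a bounded number of the sets to force a projection to a lower dimension.

\begin{lemma}\label{projection}
Let $1\leq r<d$, and let $f$ be admissible for $\mb{R}^d$. There is a constant $c$, depending on $d$ and $f$, with the following property. If a finite set $P\subset\mb{R}^r$ has more than $d$ points, and at most $d$ on any hyperplane, then $f(k)>|P|$ for some $k\leq c\,\varphi(P)$. Here $\varphi(P)$ is computed in $\mb{R}^r$.
\end{lemma}

\begin{proof}
We work with non-zero vectors in $\mb{R}^{d+1}$, which are rescaled at the end to lie in a generic affine hyperplane. Let $V$ be a set of at least $\max\{d,f(1),\dots,f(d)\}$ vectors in general position. For each $W\subset V$ of size $d-r$, identify $\mb{R}^{d+1}/\operatorname{span}W$ with $\mb{R}^{r+1}$, and let $P_W$ consist of one generic preimage of each vector $(1,p)$ with $p\in P$. Any $d+1$ of the vectors $(1,p)$ span $\mb{R}^{r+1}$, so their generic preimages are independent. Thus $P_W$ is in general position.

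Take $d-r$ copies of $V$, and $\varphi(P)+1$ copies of every $P_W$. This family has at most $c\,\varphi(P)$ members. Any system of distinct representatives includes some $W$ and $\varphi(P)+1$ points of $P_W$. Some $r+1$ or fewer of these points are dependent modulo $W$, so the system is not in general position. Therefore \eqref{hall} fails for some $I$. By the choice of $V$, this subfamily includes some $P_W$, and hence $f(|I|)>|P|$.
\end{proof}

To construct $P$ we project a random subset of a grid, following Balogh and Solymosi \cite{bs} and Suk and Zeng \cite{sz}. A set of integers is a {\em $B_h$-set} if distinct multisets of $h$ of its elements have distinct sums. We use the main result of \cite{dklrs}.

\begin{theorem}[Dellamonica, Kohayakawa, Lee, R\"odl and Samotij]\label{bh}
Let $h\geq2$ and $\xi>0$. If $n$ is sufficiently large and $t\geq n^{1/(2h-1)+\xi}$, then $\{1,\dots,n\}$ contains at most $(n/t^{h-\xi})^t$ $B_h$-sets of size $t$.
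\end{theorem}

\begin{proof}[Proof of Theorem \ref{real}]
Let $r=2h-1$ be the odd integer with $d/2\leq r<d/2+2$. Then $3\leq r<d$ and
\[\frac{d+1}4\leq\frac{r(d+1-r)}d\leq h.\]
Fix $0<a<(d+1-r)/d$, so that $a<h/r$. Fix also a small $\xi>0$ and a large integer $D$, and let $s\to\infty$. Put $M=s^D$, and keep each point of $\{0,\dots,s-1\}^D$ independently with probability $M^{a-1}$.

A flat of dimension less than $r$ contains at most $s^{r-1}$ grid points. So at most $M^rs^{d^2}$ sets of $d+1$ grid points lie in such a flat. The expected number of these sets which are kept is at most $M^{r+(a-1)(d+1)+d^2/D}$, which is $o(M^a)$ when $D$ is large. We delete one point from each.

Let $t=\lceil M^{1/r+2\xi}\rceil$, and consider the sets of $t$ grid points in which any $r+1=2h$ points are affinely independent. The injection $x\mapsto1+\sum_{i=1}^Dx_i(hs)^{i-1}$ sends each of them to a $B_h$-set in $\{1,\dots,h^DM\}$. By Theorem \ref{bh}, the expected number of them which are kept is at most $(h^DM^a/t^{h-\xi})^t$. This tends to $0$, since $a<h/r$ and $\xi$ is small.

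So for some outcome at least $M^a/2$ points remain, and they contain no such set of size $t$. A generic projection to $\mb{R}^r$ turns them into a set $P$ with at most $d$ points on any hyperplane and with $\varphi(P)<t$. By Lemma \ref{projection}, $f(k)>M^a/2$ for some $k\leq ct$. Therefore
\[\limsup_{k\to\infty}\frac{\log f(k)}{\log k}\geq\frac{a}{1/r+2\xi}.\]
Now let $\xi\to0$ and $a\to(d+1-r)/d$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The main question left open is the optimal exponent for $\mb{R}^d$, which lies between $(d+1)/4$ and $d$. By Theorem \ref{optimal}, an improvement of Theorem \ref{main} for $\mb{R}^d$ has to use more than the axioms of oriented matroids.

For $d\geq3$, Lemma \ref{projection} with $r=d-1$ ties this question to a problem of Erd\H{o}s. It asks how many points in general position can be found among $N$ points of $\mb{R}^{d-1}$ with no $d+1$ on a hyperplane. The known lower bound is of order $(N\log N)^{1/(d-1)}$ \cite{fu,ctw}, and an admissible exponent below $d-1$ would improve it by a power of $N$. In the other direction, the planar upper bound $N^{5/6+o(1)}$ of \cite{bs} shows that the exponent for $\mb{R}^3$ is at least $6/5$.

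Finally, let $g_d(k)$ be the least value of $\varphi(X)$ which forces $G(X)$ to be $k$-connected for multisets in $\mb{R}^d$, and let $h_{d+1}(k)$ be its analogue for matroids of rank $d+1$. It was suggested in \cite{hmm} that these functions should behave very differently. Remark \ref{sphere} and the upper bound of \cite{hmm} give, for $k\geq d$,
\[d\binom{k+1}d+1\leq g_d(k)\leq h_{d+1}(k)\leq d\binom{2k+2}d+1,\]
so both are of order $k^d$. If connectivity is measured by real homology, then Proposition \ref{homology} shows that both are equal to the lower bound. We have not proved this equality for homotopical connectivity.

\end{document}
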